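# Symplectic multiform description of second-order scalar–tensor gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Horndeski found all covariant variational field equations of second order for a metric and one scalar field in four dimensions. We treat $N$ scalar fields in any dimension $n$. We keep the symplectic forms of all time directions in one object and exploit its closure relation. We show that every such theory has a determinantal Lagrangian whose coefficients obey two linear closure equations. We solve these equations for all $n$ and $N$ when the theory is polynomial in the scalar gradients, and for smooth theories when $2N\le n+1$. The outcome is a single explicit formula for the Lagrangian. We work out two examples: one scalar field, where the covariant Galileons turn out to be the general theory in every dimension, and several fields in four dimensions.

## 1 Introduction

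The subject of this paper begins with Lovelock's list [1] of the covariant second-order variational equations for a metric, and Horndeski's list [2] for a metric and one scalar field in four dimensions. Horndeski's Lagrangians reappeared as covariant generalised Galileons [3], and the two families were identified in [4]. The Galileons exist in every dimension, but Horndeski's proof that nothing else occurs is four-dimensional.

For several scalar fields, Padilla and Sivanesan [5] proposed a multi-Galileon family as the general answer. A theory outside this family was found in [6]. Further terms were found by Allys [7] and made covariant by Akama and Kobayashi [8]. Ohashi et al. [9] derived the general equations for two fields in four dimensions, without a Lagrangian for them; see the review [10]. Horndeski and Katayama have since returned to the four-dimensional problem [11]. We know those preprints only in outline and claim no priority over what they contain on that case. We know of no classification for arbitrary $n$ and $N$.

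To state the problem, fix $n\ge2$ and a signature, and let $O$ be the corresponding full orthogonal group. For scalar fields $\phi^1,\dots,\phi^N$ put
$$\pi^I_a=\nabla_a\phi^I,\qquad \Phi^I_{ab}=\nabla_a\nabla_b\phi^I,\qquad X^{IJ}=\pi^I\cdot\pi^J .$$
Let $\phi$ range over a convex open set $B\ni0$, and $\pi$ over an $O$-invariant open set $\mathcal U$. The Hessians $\Phi$ and the curvature $R$ are unrestricted.

**Definition 1.1.** A *second-order theory* is a pair of tensors $E^{ab}=E^{ba}$, $E_I$ with the following properties. Their components in an orthonormal frame are smooth $O$-equivariant functions of $(\phi,\pi,\Phi,R)$, and
$$\mathcal E=\sqrt{|g|}\,\big(E^{ab}\delta g_{ab}+E_I\,\delta\phi^I\big)$$
has a formally self-adjoint linearisation.

This includes the Euler–Lagrange equations of any invariant Lagrangian, of any order, provided they are of second order.

Section 2.3 has a parallel in the theory of Lagrangian multiforms [12] and its Hamiltonian counterpart, due to Caudrelier and Stoppato [13]. In [13] no time variable is preferred. The symplectic forms of the individual times are the components of one *symplectic multiform*, and a closure relation ties them together. For a single Lagrangian this object is the multisymplectic form of [14], which we use with every covector regarded as a time.

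Two questions guide the paper.

1. Are the covariant Galileons the only second-order theories of one scalar field when $n>4$?
2. What replaces Horndeski's Lagrangian for $N$ scalar fields?

Our results are the following.

- Every second-order theory has a **determinantal Lagrangian**. Such a Lagrangian gives second-order equations exactly when each single-time symplectic form vanishes on pairs of velocity variations. This amounts to two linear **closure equations** (Theorem 2.5). There is no restriction on $n$, $N$ or $\mathcal U$.
- We solve the closure equations and obtain the **general Lagrangian** (3.4). This holds for all $n,N$ if the theory is polynomial in $\nabla\phi$, and for smooth theories with $X$ invertible if $2N\le n+1$ (Theorem 3.2). The latter range contains two fields in four dimensions.
- The answer to the first question is **yes** (Theorem 4.1).

For non-polynomial theories with $2N>n+1$, Theorem 2.5 still characterises all Lagrangians of determinantal form, but we do not prove the normal form (3.4). Parity-violating theories are outside Definition 1.1.

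Section 2 derives the closure equations and Section 3 solves them. Sections 4 and 5 contain the examples.

## 2 Determinantal Lagrangians, symplectic multiform and closure equations

### 2.1 Jets and double forms

Write $q^A=(g_{ab},\phi^I)$ in local coordinates, and let $D_a$ be the total derivative. For a covector $p$ and a field direction $v=(h_{ab},s^I)$, let $\partial^{(i)}_{p,v}$ be the derivative along
$$q^A_{a_1\dots a_i}\mapsto q^A_{a_1\dots a_i}+t\,v^Ap_{a_1}\cdots p_{a_i}.$$
These directions span the derivatives of order $i$, and
$$[\partial^{(i)}_{p,v},D_a]=p_a\,\partial^{(i-1)}_{p,v}.\tag{2.1}$$
This calculus is standard in the inverse problem [15, 16].

Double forms are elements of the tensor product of two exterior algebras, with generators $\theta^a$ and $\bar\theta^a$. Those of bidegree $(k,k)$, $k\ge0$, form a commutative algebra. A related use of forms for Galileons appears in [17].

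We identify a two-tensor $S$ with $S_{ab}\theta^a\bar\theta^b$ and put $R=\frac14R_{abcd}\theta^a\theta^b\bar\theta^c\bar\theta^d$, with $R_{1212}>0$ on the sphere. The full contraction is
$$\langle S_1\cdots S_k\rangle=\delta^{a_1\dots a_k}_{b_1\dots b_k}(S_1)_{a_1}{}^{b_1}\cdots(S_k)_{a_k}{}^{b_k}.$$

Put $\hat p=p_ap_b\theta^a\bar\theta^b$. The product $\hat P=\hat p_1\cdots\hat p_k$ equals $P\otimes P$, where $P=p_1\wedge\dots\wedge p_k$. Let $\mathcal C^k$ be the span of these products. Then $\Phi^I\in\mathcal C^1$ and $R\in\mathcal C^2$. Linear functionals on $\mathcal C^k$ are the same as quadratic forms in decomposable $P$.

The coordinate formulas for $\Phi$ and $R$ give
$$\partial^{(2)}_{p,v}\Phi^I=s^I\hat p,\qquad \partial^{(2)}_{p,v}R=-\tfrac12\hat p\,h.\tag{2.2}$$
Where the Christoffel symbols vanish, they also give
$$\partial^{(1)}_{p,v}\pi^I=s^Ip,\qquad \partial^{(1)}_{p,v}R=0,\qquad \hat p\,\partial^{(1)}_{p,v}\Phi^I=\tfrac12(p\cdot\pi^I)\,\hat p\,h.\tag{2.3}$$
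The last formula uses that $\hat p$ annihilates every tensor $p\otimes\xi+\xi\otimes p$.

### 2.2 Determinantal Lagrangians

Let $u^1,\dots,u^N$ be commuting variables of weight one, and $\rho$ a variable of weight two.

**Definition 2.1.** A function of $(\phi,\pi,\Phi,R)$ is *determinantal* if it equals $\sum_{k=0}^nC_k(\phi,\pi;\Phi,R)$. Here $C_k(\phi,\pi;u,\rho)$ is a polynomial of weight $k$ with coefficients in $(\mathcal C^k)^*$. One substitutes $u^I=\Phi^I$, $\rho=R$ and applies the coefficients to the resulting products.

We write $C_k[P]$ for the polynomial in $u,\rho$ obtained by evaluating the coefficients on $\hat P$. Polarising in $\Phi$ and $R$ shows that the function determines every $C_k[P]$.

**Lemma 2.2.** *A smooth function $f(\phi,\pi,\Phi,R)$ is determinantal if and only if*
$$p'\cdot\frac{\partial}{\partial p}\Big(\partial^{(2)}_{p,v}\partial^{(2)}_{p',v'}f\Big)=0\quad\text{for all }p,p',v,v'.\tag{2.4}$$

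*Proof.* If $f$ is determinantal, then $p$ enters the bracket only through $\hat p\,\hat p'$. This product is unchanged by $p\mapsto p+tp'$.

Conversely, differentiate $f$ along $j$ scalar directions $(p_i,s_i)$ and $l$ metric directions $(p_i,e_i\otimes e_i)$. The result $F$ is quadratic in each of the $k=j+2l$ covectors $p_i,e_i$. By (2.4) it is invariant under $p_i\mapsto p_i+tp_{i'}$. By (2.2) it is invariant under $SL(2)$ acting on each pair $(p_i,e_i)$.

These transformations generate $SL(k)$. Hence $F$ is a quadratic form in the wedge product of the $k$ covectors, and it vanishes if $k>n$. In particular $F$ is symmetric in the $p_i$, and therefore also in the $s_i$. The chosen directions span all variations of $(\Phi,R)$. So $f$ is a polynomial in $(\Phi,R)$, and its Taylor expansion at the origin is determinantal. ∎

The next proof combines the Anderson–Duchamp analysis of second-order equations [15] with Horndeski's use of their trace [2].

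**Proposition 2.3.** *Every second-order theory is the Euler–Lagrange system of $\sqrt{|g|}\,L$ for an $O$-invariant determinantal $L$. If the theory is polynomial in $\pi$, so is $L$.*

*Proof.* Self-adjointness gives
$$\frac{\partial\mathcal E_A}{\partial q^B_{ab}}=\frac{\partial\mathcal E_B}{\partial q^A_{ab}},\qquad \frac{\partial\mathcal E_A}{\partial q^B_{a}}+\frac{\partial\mathcal E_B}{\partial q^A_{a}}=2D_b\frac{\partial\mathcal E_A}{\partial q^B_{ab}}.$$
Third derivatives must cancel in the second relation, which is (2.4) for $\mathcal E_A$. So all components of $E^{ab}$ and $E_I$ are determinantal. Denote their parts of weight $k$ by $E^{ab}_k$ and $E_{I,k}$.

By (2.2), $\partial^{(2)}_{p,v}\mathcal E_A=0$ for $v=(p\otimes\xi+\xi\otimes p,0)$. The first relation then gives $p_a\partial^{(2)}_{p,v'}E^{ab}=0$ for all $v'$. Thus $p_aE^{ab}_k[P]=0$ for every $p$ in the span of $P$, and so $E^{ab}_n=0$.

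Consider the path $q_\lambda=(\lambda^2g,\lambda\phi)$. In an orthonormal frame it fixes $\pi$ and multiplies $\Phi$ and $R$ by $\lambda^{-1}$ and $\lambda^{-2}$. Self-adjointness gives, modulo divergences,
$$\delta\big(\mathcal E[q_\lambda]\cdot\partial_\lambda q_\lambda\big)=\partial_\lambda\big(\mathcal E[q_\lambda]\cdot\delta q_\lambda\big).$$
Since $E_n^{ab}=0$, the expression $\mathcal E[q_\lambda]\cdot\delta q_\lambda$ is $O(\lambda)$ as $\lambda\to0$. Integration over $[0,1]$ yields the Lagrangian with coefficients
$$C_k=\int_0^1\lambda^{n-k-1}\big(2g_{ab}E^{ab}_k+\lambda\phi^IE_{I,k}\big)(\lambda\phi,\pi)\,d\lambda .$$
The integrand is smooth up to $\lambda=0$. ∎

### 2.3 The symplectic multiform and the closure equations

For $\Lambda=\sqrt{|g|}\,L$ we have $\delta\Lambda=\mathcal E_A\delta q^A+D_a\Theta^a$, where
$$\Theta^a=\Big(\frac{\partial\Lambda}{\partial q^A_a}-D_b\frac{\partial\Lambda}{\partial q^A_{ab}}\Big)\delta q^A+\frac{\partial\Lambda}{\partial q^A_{ab}}\,\delta q^A_b .$$
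The symplectic multiform has components $\omega^a=\delta\Theta^a$. For each covector $p$, the form $\omega_p=p_a\omega^a$ is the symplectic form of the time $p$, and the $\partial^{(1)}_{p,v}$ are the velocity variations for that time. Applying $\delta$ once more gives the closure relation
$$D_a\omega^a=-\delta\mathcal E_A\wedge\delta q^A.\tag{2.5}$$

**Lemma 2.4.** *If $L$ is determinantal, then $\mathcal E$ has order at most three, and*
$$\partial^{(3)}_{p,v}\,\mathcal E_Av'^A=\omega_p\big(\partial^{(1)}_{p,v},\partial^{(1)}_{p,v'}\big)=\partial^{(1)}_{p,v}\partial^{(2)}_{p,v'}\Lambda-\partial^{(1)}_{p,v'}\partial^{(2)}_{p,v}\Lambda .$$

*Proof.* Condition (2.4) says $p_b\,\partial^{(2)}_{p,v}(\partial\Lambda/\partial q^A_{ab})=0$. So the coefficients of $\Theta^a$ have order two, $\mathcal E$ has order at most three, and $\omega^a(\partial^{(2)}_{p,v},\partial^{(1)}_{p,v'})=0$.

Evaluate (2.5) on the pairs $(\partial^{(3)}_{p,v},\partial^{(0)}_{p,v'})$ and $(\partial^{(2)}_{p,v},\partial^{(1)}_{p,v'})$. By (2.1) we get, respectively,
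$$\omega_p(\partial^{(2)}_{p,v},\partial^{(0)}_{p,v'})=-\partial^{(3)}_{p,v}\mathcal E_Av'^A,\qquad \omega_p(\partial^{(1)}_{p,v},\partial^{(1)}_{p,v'})+\omega_p(\partial^{(2)}_{p,v},\partial^{(0)}_{p,v'})=0 .$$
This proves the first equality. The second is read off from $\Theta^a$. ∎

Put $\partial_{p,I}=p_a\,\partial/\partial\pi^I_a$.

**Theorem 2.5 (Closure equations).** *The second-order theories are exactly the Euler–Lagrange systems of the invariant determinantal Lagrangians that satisfy*
$$\big(\partial_{p,I}\partial_{u^J}-\partial_{p,J}\partial_{u^I}\big)C_k[P]=0,\qquad \big(\partial_{p,I}\partial_\rho+(p\cdot\pi^J)\,\partial_{u^I}\partial_{u^J}\big)C_k[P]=0\tag{2.6}$$
*for all $k$, all decomposable $P$, and all $p$ in the span of $P$.*

*Proof.* By Proposition 2.3 and Lemma 2.4, it remains to decide when $\partial^{(1)}_{p,v}\partial^{(2)}_{p,v'}L$ is symmetric in $v,v'$. By covariance we may work where the Christoffel symbols vanish. Let $C=\sum C_k$. Formulas (2.2) and (2.3) give the following values, where the prefactors multiply the double forms before the coefficients of $C$ are applied.

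| $v$ | $v'$ | $\partial^{(1)}_{p,v}\partial^{(2)}_{p,v'}L$ |
|---|---|---|
| scalar $I$ | scalar $J$ | $\hat p\,\partial_{p,I}\partial_{u^J}C$ |
| scalar $I$ | metric $h$ | $-\frac12\hat p\,h\,\partial_{p,I}\partial_\rho C$ |
| metric $h$ | scalar $I$ | $\frac12(p\cdot\pi^J)\,\hat p\,h\,\partial_{u^I}\partial_{u^J}C$ |
| metric $h$ | metric $h'$ | $-\frac14(p\cdot\pi^J)\,\hat p\,hh'\,\partial_{u^J}\partial_\rho C$ |

The last line is always symmetric. After polarising in $\Phi,R,h$, symmetry of the first line and equality of the middle two become (2.6). ∎

Equations (2.6) do not mix different weights, and $\phi$ enters them only as a parameter.

## 3 Solution of the closure equations

### 3.1 The general Lagrangian

For increasing multi-indices $K,M$ of length $r$, put
$$\Pi^{KM}=\prod_{i=1}^r\pi^{K_i}_a\pi^{M_i}_b\,\theta^a\bar\theta^b .$$
For nondegenerate $P$ write $X=Y+Z$, where $Y$ and $Z$ are the Gram matrices of the projections of the $\pi^I$ onto $P$ and $P^\perp$. If $Z^{KM}$ denotes the submatrix with rows $K$ and columns $M$, then
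$$\langle\Pi^{KM}\hat P\rangle=\langle\hat P\rangle\det Z^{KM}.\tag{3.1}$$

Let $\partial_{IJ}$ be the symmetrised derivative with respect to $X^{IJ}$. Call a scalar polynomial $A(\phi,X;u,\rho)$ of weight $k$ *admissible* if
$$\partial_{II'}\partial_{u^J}A=\partial_{JI'}\partial_{u^I}A,\qquad 2\,\partial_{IJ}\partial_\rho A+\partial_{u^I}\partial_{u^J}A=0.\tag{3.2}$$
These equations do not involve $n$. Throughout, write $k=2\ell+j$ with $j\in\{0,1\}$.

**Lemma 3.1.** *The admissible polynomials of weight $k$ are*
$$A=\sum_{i=0}^{\ell}\frac{(-2)^i\,\ell!}{(\ell-i)!\,(j+2i)!}\;\rho^{\ell-i}\,(u^Iu^J\partial_{IJ})^i\,G,\tag{3.3}$$
*where $G$ is as follows.*

- *If $k=0$, then $G(\phi,X)$ is arbitrary.*
- *If $k$ is odd, then $G=G_I(\phi,X)u^I$ with $\partial_{JJ'}G_I$ totally symmetric.*
- *If $k\ge2$ is even, then $G=G(\phi,X)$ with $\partial_{IJ}\partial_{I'J'}G$ totally symmetric.*

*Proof.* Contracting the second equation with $u^Iu^J$ gives a recursion for the coefficients of the powers of $\rho$, whose solution is (3.3). The first equation, applied to the coefficient of lowest positive degree in $u$, gives the symmetry conditions. Conversely, these conditions make every coefficient the contraction of a totally symmetric tensor with $u$. The uncontracted equations then follow from the recursion. ∎

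For instance, let $w$ be an auxiliary covector on $\mathbb R^N$, and let $a$ be a linear functional on forms of degree $j+2d$ in $w$. Then $G=a\big((wu)^j(wXw)^d\big)$ satisfies the conditions.

**Theorem 3.2 (General Lagrangian).** *For admissible $A_{k,KM}$ of weight $k$, the Lagrangian*
$$L=\sum_{k+r\le n}\ \sum_{|K|=|M|=r}\big\langle\,\Pi^{KM}A_{k,KM}(\phi,X;\Phi,R)\,\big\rangle\tag{3.4}$$
*defines a second-order theory. Conversely, every second-order theory has a Lagrangian of this form in each of the following cases.*

*(a) The theory is polynomial in $\pi$, and $n,N$ are arbitrary. The $A_{k,KM}$ can then be taken polynomial in $X$.*

*(b) $2N\le n+1$ and $\mathcal U=\{\pi:X\in\mathcal X\}$, where $\mathcal X$ is a convex open set of invertible symmetric matrices.*

By (3.1), the Lagrangian (3.4) has
$$C_k[P]=\langle\hat P\rangle\sum A_{k,KM}\det Z^{KM}.$$
For $p$ in the span of $P$, the operator $\partial_{p,I}$ kills $Z$ and acts on functions of $X$ as $2(p\cdot\pi^J)\partial_{IJ}$. So (3.2) implies (2.6), which proves the first assertion. We call these solutions of (2.6) *standard*.

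In weight one there are also *trivial* solutions. They are the weight-one parts of the divergences $\nabla_a(f_J(\phi,X)\pi^{Ja})$, namely
$$C_1[p]=\big((p\cdot p)f_I+2(p\cdot\pi^J)(p\cdot\pi^{J'})\,\partial_{IJ}f_{J'}\big)u^I.\tag{3.5}$$
They can be removed from $L$ at the cost of changing $C_0$. In both cases (a) and (b), the invariant function $C_0$ depends only on $(\phi,X)$. It therefore suffices to show that, for $k\ge1$, every invariant solution of (2.6) is standard up to a trivial one.

### 3.2 Polynomial theories

Invariant polynomial solutions of bounded degree form a finite-dimensional space, so we may suppress $\phi$. We may also complexify, and take real parts at the end.

Put $m=n-k$. Fix an orthonormal basis $p_1,\dots,p_n$ and let $P=p_1\wedge\dots\wedge p_k$. The components of $\pi$ are vectors $y_1,\dots,y_k,z_1,\dots,z_m\in\mathbb C^N$, with $Y=\sum y_iy_i^T$ and $Z=\sum z_\alpha z_\alpha^T$. By invariance, $C_k$ is determined by the $O(k)\times O(m)$-invariant polynomial $c(y,z;u,\rho)=C_k[P]$.

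Besides (2.6), we use a comparison between different times. Rotating $p_1$ towards $p_{k+1}$ changes $P$ linearly in $(\cos t,\sin t)$, and $C_k[P]$ is quadratic in $P$. Hence:

**(Q)** Under rotation of the pair $(y_1,z_1)$ by an angle $t$, the polynomial $c$ becomes a quadratic form in $(\cos t,\sin t)$.

We also use two facts from classical invariant theory [18].

**(I1)** The $O(m)$-invariant polynomials in $z$ form a multiplicity-free $GL(N)$-module. Its highest weight vectors are the products of leading principal minors of $Z$.

**(I2)** The polynomials in $y,z_1,\dots,z_m$ of fixed degree in $y$ form a multiplicity-free $GL(N)\times GL(m)$-module. Its highest weight vectors are the monomials in the leading minors $\alpha_i=\det(z_1,\dots,z_i)$ and $\beta_i=\det(y,z_1,\dots,z_{i-1})$. A component contains $O(m)$-invariants exactly when each column length of its $GL(m)$ diagram occurs an even number of times. These invariants then form one irreducible $GL(N)$-module.

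**Lemma 3.3.** *For $k\ge2$, every invariant polynomial solution of (2.6) is standard.*

*Proof.* Write $c=\sum_{l\le\ell}\rho^lc_l$. Call a polynomial in $u,y_1,\dots,y_k$ *symmetric* if each multihomogeneous component is given by a totally symmetric tensor.

The first closure equation allows a $u$-slot to be exchanged with a $y_i$-slot. So $c_l$ is symmetric whenever it has positive degree in $u$. The second closure equation reads
$$l\,\frac{\partial c_l}{\partial y_i^I}=-y_i^J\,\partial_{u^I}\partial_{u^J}c_{l-1}.$$
Contraction with $y_i^I$ shows that $c_\ell$ is symmetric also when $j=0$. Since $c_{l-1}$ is symmetric, the same equation shows that $c_l=0$ forces $c_{l-1}=0$. Thus $c$ is determined by $c_\ell$.

Symmetry and $O(k)$-invariance give
$$c_\ell=\sum_d a_d(z)\big((wu)^j(wYw)^d\big),$$
where $a_d(z)$ is an $O(m)$-invariant polynomial with values in the functionals on forms of degree $j+2d$ in $w$.

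Let $d$ be maximal with $a_d\ne0$. We now use the second time $p_2$. The part of $c_\ell$ of degree $2d$ in $y_2$ is $a_d(z)\big((wu)^j(wy_2)^{2d}\big)$. It satisfies (Q) and does not depend on $y_1$. Starting the rotation from $y_1=0$, we find that $a_d(z_1\cos t,z_2,\dots)$ is a trigonometric polynomial of degree at most two. So $a_d$ has degree at most two in $z_1$.

The invariants with this property form a $GL(N)$-submodule. By (I1) it is spanned by the minors of $Z$ of size at most $m$, including the constant $1$. Hence $a_d=\sum a_{KM}\det Z^{KM}$.

Subtract the standard solution defined by $G_{KM}=a_{KM}\big((wu)^j(wXw)^d\big)$. Since $X=Y+Z$, this lowers $d$. Induction completes the proof. ∎

**Lemma 3.4.** *For $k=1$, every invariant polynomial solution of (2.6) is the sum of a standard and a trivial solution.*

*Proof.* The closure equations say that $c=u\cdot\partial_yF$ for a polynomial $F(y,z)$, odd in $y$. Trivial solutions have $F=f_J(X)y^J$. Let $F_d$ be the part of $F$ of highest degree $d$ in $y$. By induction, it suffices to realise $F_d$ as the leading part of a standard plus a trivial solution.

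By (Q), the generator $T=z_1\cdot\partial_y-y\cdot\partial_{z_1}$ satisfies $T(T^2+4)c=0$. Taking the highest degree in $y$ and using $O(m)$-invariance, we obtain
$$\Big(\sum_\alpha t_\alpha\,y\cdot\partial_{z_\alpha}\Big)^3\partial_yF_d=0\qquad\text{for all }t\in\mathbb C^m.\tag{3.6}$$
This condition is $GL(N)\times GL(m)$-invariant. By (I2) it can be tested on the monomials $f$ in the $\alpha_i$ and $\beta_i$.

Put $S=y\cdot\partial_{z_1}$. Then $\partial_yS^3=S^3\partial_y+3S^2\partial_{z_1}$, so (3.6) gives $\partial_yS^3f=3\partial_{z_1}S^2f$. Contraction with $y$ gives $d\,S^3f=0$. Therefore
$$S^3f=0,\qquad \partial_{z_1}S^2f=0 .$$
Now $S\beta_i=0$, $S\alpha_i\neq0$ and $S^2\alpha_i=0$. So $f$ has at most two factors $\alpha$. If it has two, then its only other factors are $\beta_1$, since $\beta_i$ depends on $z_1$ for $i\ge2$.

A factor $\alpha_i$ contributes a column of length $i$ to the $GL(m)$ diagram, and $\beta_i$ one of length $i-1$. Since $d$ is odd, the components that contain $O(m)$-invariants are of two types, with $\alpha_0=1$:
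$$\text{(i)}\ \ f=\alpha_r^2\beta_1^d\quad(r\ge1),\qquad\qquad \text{(ii)}\ \ f=\alpha_r\beta_{r+1}\prod_i\beta_i^{2e_i}\quad(r\ge0).$$
These are distinguished from one another by $d$ and their $GL(N)$-weights.

In case (i), the invariant highest weight vector is $(y^1)^d$ times the leading principal $r\times r$ minor of $Z$. It is the leading part of a standard solution.

In case (ii), let $\Delta_i$ be the leading principal $i\times i$ minor of $X=Z+yy^T$. Let $\Delta'_{r+1}$ be $\Delta_{r+1}$ with its last column replaced by $y$. Then $\Delta'_{r+1}\prod_i\Delta_i^{e_i}$ has the form $f_J(X)y^J$, so it defines a trivial solution.

The factor $\Delta'_{r+1}$ is unchanged if $X$ is replaced by $Z$, and is nonzero because $r\le m$. Each $\Delta_i$ that occurs has degree exactly two in $y$, because $i-1\le m$. So the leading part of the product is a nonzero invariant highest weight vector satisfying (3.6), with the same degree and weight as $f$. It therefore generates the invariants in the component of $f$.

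The leading parts that can be realised form a $GL(N)$-submodule, so they include $F_d$. ∎

This proves Theorem 3.2(a).

### 3.3 Smooth theories

Assume (b), and let $W$ be the span of the $\pi^I$. It is nondegenerate of dimension $N$. By Witt's theorem, the fibres of $\pi\mapsto X$ are $O$-orbits, with stabiliser $O(W^\perp)$.

By the first fundamental theorem of invariant theory, an $O(W^\perp)$-invariant functional on double forms is built from $g$ and the $\pi^I$. Antisymmetry forces each factor $g$ to join a $\theta$-index to a $\bar\theta$-index. So the functional is a combination of the $\langle\Pi^{KM}\,\cdot\,\rangle$. By (3.1), at fixed $X$ the quotient $C_k[P]/\langle\hat P\rangle$ is a combination of minors of $Z$ of size at most $m=n-k$.

Since $2N\le n+1$, each weight $k$ satisfies $N\le k$ or $N\le m$.

**Lemma 3.5.** *If $N\le k$, every smooth invariant solution of (2.6) is standard.*

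*Proof.* Fix $X$, and let $P$ vary near a nondegenerate $k$-plane containing $W$. The projections of the $\pi^I$ onto $P^\perp$ then take all small values. So $Z$ sweeps out a Zariski-dense set of symmetric matrices of rank at most $m$.

No nonzero polynomial of degree at most $m$ vanishes on that set. Hence, in a basis of the span of the minors, the coefficients of $C_k[P]/\langle\hat P\rangle$ are unique, and they are smooth in $(\phi,X)$.

For these $P$, the map $p\mapsto(p\cdot\pi^I)_I$ from $P$ to $\mathbb R^N$ is onto. So the factor $p\cdot\pi^J$ can be removed from (2.6), and each coefficient satisfies (3.2). ∎

For the remaining case we use two facts about linear systems with constant coefficients that are homogeneous for some grading.

First, the polynomial solutions form the graded dual of the module of the system. In particular, every graded translation-invariant space of vector-valued polynomials is the polynomial solution space of such a system. Second, by the Ehrenpreis–Malgrange–Palamodov theorem, $C^\infty$ of a convex open set is an injective module over the ring of constant coefficient operators [19, §7.6]. Together these give:

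**(E)** If a homogeneous constant coefficient map between two such systems is onto on polynomial solutions, then it is onto on smooth solutions over any convex open set.

Parameters $\phi\in B$ are allowed in (E), since they can be counted as additional variables.

**Lemma 3.6.** *If $N\le m$, every smooth invariant solution of (2.6) is standard up to a trivial one.*

*Proof.* Let $P$ vary near a nondegenerate $k$-plane in $W^\perp$. Now the components $y_i$ of $\pi$ along $P$ take all small values at fixed $X$. Minors of $Z=X-Y$ are combinations of minors of $Y$, and conversely. So $C_k$ is equivalent to a smooth function $c(X)$ with values in a fixed finite-dimensional space: the span of the minors of $Y$ times the polynomials of weight $k$ in $u,\rho$.

In the variables $(X,y)$ we have $\partial_{p_i,I}=\pm\partial/\partial y_i^I+2y_i^J\partial_{IJ}$. Thus (2.6) is a system with constant coefficients in $X$. It is homogeneous if $X,y,u,\rho$ have degrees $2,1,1,0$.

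Let $\mathcal S_{-1}$ be the space of trivial polynomial solutions, which is zero if $k\ge2$. Let $\mathcal S_r$ be its sum with the standard polynomial solutions that use minors of size at most $r$. For admissible $A=(A_{KM})$ with $|K|=|M|=r$, put
$$\mu_{X_0}(A)=\sum A_{KM}(X)\det(X-X_0-Y)^{KM}.$$
For polynomial $A$, the difference $\mu_{X_0}(A)-\mu_0(A)$ lies in $\mathcal S_{r-1}$. So each $\mathcal S_r$ is graded and translation-invariant, and is cut out by a homogeneous constant coefficient operator $\mathcal D_r$. By Lemmas 3.3 and 3.4, we may take (2.6) for $\mathcal D_N$.

For polynomial admissible $A$ we have $\mathcal D_{r-1}\mu_0(A)=\mathcal D_{r-1}\mu_{X_0}(A)$. Evaluating at $X=X_0$ shows that $\mathcal D_{r-1}\mu_0(A)=\mathcal TA$, for a homogeneous operator $\mathcal T$ with constant coefficients. This identity extends to smooth admissible $A$, because the homogeneous components of their Taylor series are admissible.

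Consider the projection
$$\{(c,A):\ \mathcal D_rc=0,\ A\text{ admissible},\ \mathcal D_{r-1}c=\mathcal TA\}\longrightarrow\{c:\ \mathcal D_rc=0\}.$$
It is onto on polynomials by the definition of $\mathcal S_r$, and hence on smooth functions by (E). So a smooth $c$ with $\mathcal D_rc=0$ can be corrected by a standard solution so that $\mathcal D_{r-1}c=0$.

Descending from $r=N$, we reach $\mathcal D_{-1}c=0$. If $k\ge2$, then $c=0$. If $k=1$, then (E) applied to the map (3.5) shows that $c$ is trivial. ∎

This completes the proof of Theorem 3.2.

## 4 Example: one scalar field in any dimension

Let $N=1$. The symmetry conditions of Lemma 3.1 are then empty.

**Theorem 4.1.** *Let $X$ range over an open interval not containing $0$. In every dimension $n\ge2$, each second-order theory has a Lagrangian*
$$L=\sum_{k=2\ell+j=0}^{n-1}\ \sum_{i=0}^{\ell}\frac{(-2)^i\,\ell!}{(\ell-i)!\,(j+2i)!}\;\partial_X^iG_k(\phi,X)\,\big\langle R^{\ell-i}\Phi^{j+2i}\big\rangle ,\tag{4.1}$$
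*and the smooth functions $G_0,\dots,G_{n-1}$ are arbitrary. For theories polynomial in $\nabla\phi$ the same holds with $G_k$ polynomial in $X$, after adding a term $f(\phi)\langle R^{n/2}\rangle$ when $n$ is even.*

*Proof.* By Theorem 3.2, $L$ is a sum of terms $\langle A\rangle$ of weight at most $n$ and terms $\langle\Pi A\rangle$ of weight at most $n-1$, where $\Pi=\pi_a\pi_b\theta^a\bar\theta^b$. We remove the unwanted terms by an integration by parts of the kind used in [3].

Put $D=\theta^a\nabla_a$ and $\bar\pi=\pi_a\bar\theta^a$, and let $\iota$ contract a $\bar\theta$-index with $\pi$. The Ricci and Bianchi identities give
$$D\bar\pi=\Phi,\qquad DX=2\iota\Phi,\qquad D\Phi=-\iota R,\qquad DR=0 .$$
For admissible $A'$, equation (3.2) gives $\partial_u^2A'=-2\partial_X\partial_\rho A'$. Since $\bar\pi\iota$ is a derivation, it follows that
$$D(\bar\pi\,\partial_uA')=u\partial_uA'+\Pi\,\partial_\phi\partial_uA'+2\,\bar\pi\iota(\partial_XA'),$$
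with $u=\Phi$ and $\rho=R$ substituted.

The contraction of the left side is a divergence. Also $\langle\bar\pi\iota\,\gamma\rangle=X\langle\gamma\rangle-\langle\Pi\gamma\rangle$ for $\gamma$ of bidegree $(k,k)$. Hence, modulo divergences,
$$2\langle\Pi\,\partial_XA'\rangle\simeq\big\langle(u\partial_u+2X\partial_X)A'\big\rangle+\langle\Pi\,\partial_\phi\partial_uA'\rangle .\tag{4.2}$$
All three polynomials appearing here are admissible, and the last has weight one less than $A'$.

In weight $n$ the left side of (4.2) vanishes. The operator $u\partial_u+2X\partial_X$ acts on the function $G$ in (3.3) as $j+2X\partial_X$. This is onto on an interval not containing $0$. On polynomials it is onto apart from the constants when $j=0$. So the weight-$n$ term can be removed, except possibly for $f(\phi)\langle R^{n/2}\rangle$.

Next, every admissible $A$ can be written as $2\partial_XA'$. So (4.2) removes the terms $\langle\Pi A\rangle$ in order of decreasing weight. In weight zero, $\langle\Pi A\rangle=XA$. ∎

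The Lagrangians (4.1) are the covariant generalised Galileons of [3]. For $n=4$, let $\mathrm{Ein}$ denote the Einstein tensor. The identities $\langle R\rangle=\frac12\mathrm{Scal}$ and $\langle R\Phi\rangle=-\mathrm{Ein}^{ab}\Phi_{ab}$ turn (4.1) into Horndeski's theory in the form given in [4].

## 5 Example: several scalar fields in four dimensions

For $n=4$, formula (3.4) reads
$$\begin{aligned}L={}&G^{(0)}+\sum_{r\le3}\big\langle\Pi^{KM}G^{(1)}_{I,KM}\Phi^I\big\rangle+\sum_{r\le2}\big\langle\Pi^{KM}\big(G^{(2)}_{KM}R-\partial_{IJ}G^{(2)}_{KM}\Phi^I\Phi^J\big)\big\rangle\\&+\sum_{r\le1}\big\langle\Pi^{KM}\big(G^{(3)}_{I,KM}R\,\Phi^I-\tfrac13\partial_{JJ'}G^{(3)}_{I,KM}\Phi^I\Phi^J\Phi^{J'}\big)\big\rangle\\&+\big\langle G^{(4)}R^2-2\,\partial_{IJ}G^{(4)}R\,\Phi^I\Phi^J+\tfrac13\partial_{IJ}\partial_{I'J'}G^{(4)}\Phi^I\Phi^J\Phi^{I'}\Phi^{J'}\big\rangle .\end{aligned}\tag{5.1}$$
Here $r=|K|=|M|$. All coefficients are functions of $(\phi,X)$ that satisfy the symmetry conditions of Lemma 3.1, separately for each pair $K,M$. The list is complete but not irredundant, since identities such as (4.2) relate different terms.

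The terms with $r=0$ and $k\le3$ are the multi-Galileons of [5, 6]. The term $(k,r)=(2,2)$ with coefficient independent of $X$ is the double-dual curvature coupling exhibited in [6]. The terms $(1,2)$, $(2,2)$ and $(1,3)$ are of the type found in [7, 8]. Theorem 3.2(a) shows that, for any number of fields, no polynomial theory lies outside (5.1).

For two fields, Theorem 3.2(b) applies, so (5.1) is the general smooth theory on any convex set of invertible $X$. Only $r\le2$ occurs. The conditions on the coefficients reduce to
$$\partial_{11}\partial_{22}G=\partial_{12}^2G\quad(k=2,4),\qquad\qquad \partial_{11}G_2=\partial_{12}G_1,\quad\partial_{22}G_1=\partial_{12}G_2\quad(k=1,3).$$
Thus the general bi-scalar–tensor Lagrangian is given by one arbitrary function, together with solutions of the wave equation and of the massless Dirac equation in the three variables $X^{11},X^{12},X^{22}$, all depending freely on $\phi$.
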